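\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{Magnetotransport in asymmetric 2D lateral superlattices with smooth
disorder: Exact crossover from the stochastic web to open channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At large P\'eclet number, commensurability oscillations in a two-dimensional
lateral superlattice are carried by a thin layer around the separatrices of the
guiding-center drift. A small asymmetry of the modulation opens channels inside
this layer. The boundary-layer problem is solved here for a rectangular
lattice, for any ratio of the channel and layer widths and any small-angle
scattering law. Both resistivities are expressed through one Hankel operator. In
the diffusive limit this gives explicit series that converge for every nonzero
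asymmetry, and hence an analytic solution of the crossover in the
Childress--Soward cat's-eye flow. Throughout the crossover
$(\partial\rho_{xx}/\partial\Delta)(\partial\rho_{yy}/\partial\Delta)=-\rho_H^2$
independently of the disorder, where $\Delta$ is the difference of the effective
modulation strengths and $\rho_H$ is the Hall resistivity. This relation is
extended to arbitrary periodic separatrix networks. For a symmetric lattice, a
single integral connects the $B^{3/4}$ law to the regime of rare collisions.
\end{abstract}
\maketitle

\section{Introduction}
\label{s1}

A weak periodic potential makes the magnetoresistivity of a two-dimensional (2D)
electron gas oscillate with the ratio of the cyclotron radius $R_c$ to the period
\cite{weiss}. For a one-dimensional modulation the effect is explained by the drift
of the guiding center \cite{beenakker}, and its damping by small-angle impurity
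scattering \cite{mw}. For a 2D modulation,
\be
\label{V}
V(x,y)=E_F(\eta_x\cos q_xx+\eta_y\cos q_yy),\qquad q_i=2\pi/a_i,\qquad \eta_i\ll1,
\ee
the result depends on whether the drift contours are closed or open \cite{grant}.
Experiments show a strong effect of asymmetry between the two directions
\cite{chowdhury}.

Mirlin, Tsitsishvili, and W\"olfle \cite{mtw} treated the symmetric square lattice
with smooth disorder as an advection-diffusion problem. At large P\'eclet number $P$
they found that the current flows in a ``stochastic web'' around the separatrices,
with an oscillation amplitude proportional to $B^{3/4}$. Their formula rests on the
known solution for a cellular flow \cite{childress,soward,shraiman}. It requires
exact symmetry and many collisions per drift period. For rare collisions they gave
an order-of-magnitude estimate. Gerhardts and Zwerschke \cite{gz} later considered
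rectangular lattices, but in the relaxation-time approximation, which does not
describe the web.

In hydrodynamics the asymmetric drift pattern is called the cat's-eye flow.
Childress and Soward \cite{cs} identified the regime in which the open channels are
about as wide as the diffusive layer. They treated it numerically and obtained
Wiener--Hopf asymptotics for wide channels. Later work includes variational
estimates \cite{fp}, a rigorous boundary-layer limit for closed cells
\cite{koralov}, large deviations \cite{hv}, and transport at intermediate times
\cite{poschke}. To our knowledge, the crossover itself has not been solved
analytically. The difficulty is that saddles at two different levels lead to a
matrix Wiener--Hopf problem.

This paper solves the crossover, and does so without the diffusion approximation.
In Sec.~\ref{s2} both resistivities are expressed through one function $G(s)$ of the
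splitting $s$ of the saddle levels. This step is the usual leading-order
boundary-layer approximation, and the subsequent solution is exact.
Section~\ref{s3} proves that $G'(s)G'(-s)=1/4$. Section~\ref{s4} gives the main
result, the function $G$ itself: Eqs.~(\ref{perp}), (\ref{par}) in general, and
Eqs.~(\ref{sperp}), (\ref{spar}) in the diffusive limit. Sections~\ref{s5} and
\ref{s6} examine the collision statistics and the lattice geometry.

\section{Drift and scattering near the separatrices}
\label{s2}

As in the web regime of Ref.~\cite{mtw}, we assume $\omega_c\tau\gg1$ and neglect
non-adiabatic and quantum effects. With a suitable origin, the guiding center drifts
along the contours of the stream function
\be
\label{Psi}
\Psi=A_x\cos q_xx+A_y\cos q_yy,\qquad
A_i=D\,\omega_c\tau\,\tilde\eta_i,\qquad \tilde\eta_i=\eta_i|J_0(q_iR_c)| ,
\ee
where $\tau$ is the transport time and $D=R_c^2/2\tau$. Collisions with deflection
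angle $\phi$ occur at the rate $W(\phi)d\phi$, the total rate being $1/\tau_s$. Each
one moves the guiding center by $\delta=2R_c|\sin(\phi/2)|$ in a random direction.
We put
\be
A=(A_x+A_y)/2,\qquad s=2(A_x-A_y).
\ee
The saddles $(a_x/2,0)$ and $(0,a_y/2)$ lie at the levels $-s/2$ and $s/2$. For $s>0$
the contours between these levels are open along $y$.

At $s=0$ neighboring saddles are joined by straight edges. The drift speed on an
edge is $|\nabla\Psi|=v/\cosh\lambda t$, with $v=A(q_x^2+q_y^2)^{1/2}$ and
$\lambda=Aq_xq_y$. A collision changes $\Psi$ by
$\boldsymbol\delta\cdot\nabla\Psi$. Since collisions form a Poisson process, the
total change $\xi$ along one edge has a density $p(\xi)$ with
\be
\label{Lambda}
\int p(\xi)e^{ik\xi}d\xi=e^{-\Lambda(k)},\qquad
\Lambda(k)=\int_{-\infty}^\infty\! dt\int\! d\phi\,W(\phi)
\left[1-J_0\!\left(\frac{kv\delta(\phi)}{\cosh\lambda t}\right)\right].
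\ee
Using $\int W\delta^2d\phi=4D$, we find the variance
\be
w^2=4Dv^2/\lambda=4DA\,(a_x/a_y+a_y/a_x).
\ee
For $\lambda\tau_s\to0$ the density is Gaussian, which is the diffusion
approximation. In general we use only that $p$ is an even density with exponential
moments and a positive Fourier transform.

The boundary-layer limit is $w,|s|\ll A$ and $\delta\ll a_i$, at fixed $s/w$ and
$\lambda\tau_s$. In this limit Eq.~(\ref{Lambda}) applies to all contours in the
layer. A trajectory chooses its outgoing edge within a distance of order
$a_i(w/A)^{1/2}$ from a saddle. There $|\nabla\Psi|\ll v$, so the passage conserves
$\Psi$ to leading order \cite{childress,cs}.

Define $z=\Psi+s/2$ at saddles of the first type and $z=s/2-\Psi$ at those of the
second. A contour crosses the horizontal line through a saddle exactly when $z>0$.
The sign $\epsilon$ of the motion along $y$ is therefore multiplied by
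${\rm sgn}\,z$ at each saddle. Along an edge, $z'$ goes over into $z=s-z'+\xi$.

Impose a mean density gradient $\partial_yn=-1$, and write the density arriving at a
saddle with ordinate $y_1$ as $n=-y_1+\epsilon(a_y/2)g(z)$. These particles left the
previous saddle, at $y_0=y_1-\epsilon a_y/2$, with density
$-y_0+\epsilon(a_y/2)\,{\rm sgn}(z')g(z')$. Stationarity thus requires
\be
\label{g}
g=1+K\sigma g,\qquad (Kf)(z)=\int p(z+z'-s)f(z')\,dz',
\ee
where $\sigma$ is multiplication by ${\rm sgn}\,z$. The flux between neighboring
contours is $dz$, so the current through the line $y=0$ is $a_y\int_0^\infty g\,dz$
per period $a_x$. This determines the macroscopic diffusion coefficient $D_{yy}$.
Interchanging $x$ and $y$ reverses $s$. Inverting the conductivity tensor, which is
dominated by its Hall component, we get
\be
\label{rho}
\frac{\rho_{xx}}{\rho_0}=\frac{D_{yy}}{D}=\frac{a_y}{a_x}\frac{G(s)}{D},\qquad
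\frac{\rho_{yy}}{\rho_0}=\frac{D_{xx}}{D}=\frac{a_x}{a_y}\frac{G(-s)}{D},\qquad
G(s)=\int_0^\infty g(z;s)\,dz ,
\ee
where $\rho_0$ is the Drude resistivity.

Let us check that Eq.~(\ref{g}) has a unique bounded solution. With $T=K\sigma$,
\[
1-T^2=1+K^2-K(\sigma K+K\sigma)\sigma .
\]
The convolution operator $1+K^2$ has the symbol $1+e^{-2\Lambda}$ and is invertible on
$L^1$ by Wiener's lemma. The anticommutator consists of two Hankel operators on
half-lines with integrable kernels, so it is compact. If $f=T^2f$ in $L^1$, then
$|f|\le K^2|f|$. The two sides have the same integral and so coincide, and Fourier
transformation gives $f=0$. By the Fredholm alternative, $1\pm T$ are invertible on
$L^1$. Since the transpose of $T$ is $\sigma T\sigma$, they are invertible on
$L^\infty$ as well. The operator $K$ depends continuously on $s$ in norm, so $g$ is
jointly continuous in $z$ and $s$.

In terms of the step functions $\theta_\pm=\theta(\pm z)$, the difference
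$h=g-\theta_-$ obeys
\be
\label{h}
(1-T)h=K\theta_+-\theta_- .
\ee
The right-hand side decays exponentially. So does $h$, because conjugation by
$e^{\beta|z|}$ with small $\beta$ changes $T$ only slightly in norm. Integration of
Eq.~(\ref{h}) gives $2\int_{-\infty}^0h\,dz=s$, whence
\be
\label{sum}
G(s)=\int h\,dz-s/2 .
\ee

\section{Exact relation between the two resistivities}
\label{s3}

We write $g_+=g$ and $g_-(z;s)=g(-z;-s)$. These functions satisfy
$g_\pm=1\pm K\sigma g_\pm$. The combinations $\varphi_\pm=1\pm\sigma g_\pm$ then obey
$K\varphi_\pm=g_\pm$ and $(1\mp\sigma K)\varphi_\pm=1$. Since $K$ is symmetric,
multiplying by $\varphi_\pm$ and integrating shows that, for integrable $f$ and $\chi$,
\be
\label{rec}
(1\mp T)f=K\chi\quad\Longrightarrow\quad \int f\,dz=\int g_\pm\chi\,dz .
\ee
We apply this identity twice.

First we vary $s$. In the variable $\psi=z-s/2$ the kernel of $K$ is independent of
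$s$, while $\sigma$ becomes $\sigma_s={\rm sgn}(\psi+s/2)$. Denote the solution in
this variable by $g_s$. The difference $f=g_{s'}-g_s$ satisfies
$(1-K\sigma_s)f=K(\sigma_{s'}-\sigma_s)g_{s'}$, and $\int f=G(s')-G(s)$ by
Eq.~(\ref{sum}). Thus
\be
\label{Gprime}
G(s')-G(s)=2\int_{-s'/2}^{-s/2}g_sg_{s'}\,d\psi ,
\qquad\text{so that}\qquad G'(\pm s)=[g_\pm(z=0)]^2 .
\ee

Next we translate $z$. The function $f(z)=g(z+t)-g(z-t)$ has integral $-2t$. Since $K$
reverses translations, $(1+T)f=-2K\chi$. Here $\chi=g(z+t)$ for $-t<z<0$,
$\chi=g(z-t)$ for $0<z<t$, and $\chi=0$ elsewhere. Equation~(\ref{rec}) gives
$t=\int g_-\chi$, and the limit $t\to0$ yields $g_+(0)g_-(0)=1/2$. Together with
Eq.~(\ref{Gprime}), this proves
\be
\label{dual}
G'(s)\,G'(-s)=\tfrac14 .
\ee

Let $\Delta=\tilde\eta_x-\tilde\eta_y$ and $\rho_H=\rho_0\omega_c\tau$. At fixed
magnetic field and fixed $\tilde\eta_x+\tilde\eta_y$, Eqs.~(\ref{rho}) and
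(\ref{dual}) give
\be
\label{dualrho}
\frac{\partial\rho_{xx}}{\partial\Delta}\,
\frac{\partial\rho_{yy}}{\partial\Delta}=-\rho_H^2 .
\ee
The disorder has dropped out. Since $G'>0$, we also have $G'(s)+G'(-s)\ge1$. For a
square lattice with $\eta_x\ge\eta_y$, integration gives
\be
\label{bound}
\rho_{xx}-\rho_{yy}\ge2\rho_H(\eta_x-\eta_y)\,|J_0(qR_c)| ,
\ee
with equality to first order in the asymmetry.

\section{Crossover from the web to open channels}
\label{s4}

\subsection{Arbitrary scattering law}

We combine a scalar Wiener--Hopf factorization with a Hankel equation of the
Marchenko type, familiar from inverse scattering theory. Let
$M(\kappa)=\int p(\xi)e^{-\kappa\xi}d\xi$ and, for ${\rm Re}\,\kappa>0$,
\be
\label{N}
N(\kappa)=\exp\left[\frac{\kappa}{\pi}\int_0^\infty
\frac{\ln\tanh\Lambda(k)}{k^2+\kappa^2}\,dk\right].
\ee
In this half-plane $0<|N|\le1$. The function $N$ continues analytically to a strip
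around the imaginary axis, where
\[
N(\kappa)N(-\kappa)=\frac{1-M^2}{1+M^2},\qquad
N(\kappa)=c\kappa+O(\kappa^2),\qquad c=w/\sqrt2 .
\]
By the standard factorization theorem \cite{gk}, $(1+1/\kappa)N$ and its reciprocal
differ from unity by Laplace transforms of functions integrable with an exponential
weight. The formula
\be
\label{r}
r(\kappa)=-\frac{2M}{1+M^2}\,\frac{N(\kappa)}{N(-\kappa)}
=\frac{2MN^2(\kappa)}{M^2-1}=\int_{-\infty}^\infty F(u)e^{\kappa u}du
\ee
therefore defines a real function $F$ with the same integrability. We have $r(0)=1$ and
$|r(ik)|=1/\cosh\Lambda(k)$, so the even part of $\ln r$ is $O(\kappa^4)$. Two
constants $s_0$ and $s_3$ are defined by
\be
\label{s0}
\ln r(\kappa)=-s_0\kappa+\tfrac12s_3\kappa^3+O(\kappa^4).
\ee
Let $H$ be the operator on $L^2(0,\infty)$ with kernel $F(s+z+z')$. It is symmetric and
compact. As $|r(ik)|<1$ for $k\ne0$, its norm is less than unity.

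With $L=s+s_0$ and $\ell(z)=z+L/2$, the solution is
\begin{align}
\label{perp}
G(-s)&=\frac{w^2/2}{L+2\langle1|(1+H)^{-1}H|1\rangle},\\
\label{par}
G(s)&=\frac1{w^2}\left[\frac{L^3}{6}+s_3
-4\langle\ell|(1-H)^{-1}H|\ell\rangle\right].
\end{align}
The matrix elements are integrals over $z>0$. They are finite because $H$ maps
polynomials and square-integrable functions to functions integrable with an
exponential weight.

To derive these formulas, introduce
\[
X(\kappa)=\int_0^\infty e^{-\kappa z}g_\pm(z)\,dz,\qquad
Z(\kappa)=\int_0^\infty e^{-\kappa z}g_\pm(-z)\,dz .
\]
Both continue into the strip with at most a pole at the origin. For the upper sign,
$X(0)=G(s)$ and $Z\simeq1/\kappa$. For the lower sign, $X\simeq1/\kappa$ and
$Z(0)=G(-s)$. The two-sided transform of $g_\pm'=\mp K(\sigma g_\pm)'$ reads
\be
\label{WH}
X(\kappa)+Z(-\kappa)=\pm Me^{-\kappa s}\,[X(-\kappa)-Z(\kappa)] .
\ee
We eliminate $X(-\kappa)$ by means of the same equation at $-\kappa$:
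\[
(1-M^2)X(\kappa)+(1+M^2)Z(-\kappa)=\mp2Me^{-\kappa s}Z(\kappa).
\]
Dividing by $(1+M^2)N(-\kappa)$ and setting $Y=Z/N$, we obtain
\be
\label{key}
N(\kappa)X(\kappa)=\pm r(\kappa)e^{-\kappa s}Y(\kappa)-Y(-\kappa).
\ee

The function $Y$ is the Laplace transform of $f_p+f_0$, where the polynomial $f_p$
accounts for the pole at the origin and $f_0$ decays exponentially. Invert
Eq.~(\ref{key}) along a line just to the right of the imaginary axis. The left-hand
side and the pole terms of $Y(-\kappa)$ contribute only on the positive half-line. On
the negative half-line there remains
\be
\label{march}
f_0=\pm H(f_p+f_0),\qquad\text{that is,}\qquad f_0=\pm(1\mp H)^{-1}Hf_p .
\ee
The expansion of Eq.~(\ref{key}) at $\kappa=0$ now determines $G$.

For the lower sign, $Y$ has a simple pole and $f_p=G(-s)/c$. The terms of order
$\kappa^0$ give $c=Lf_p-2\int f_0\,dz$. With Eq.~(\ref{march}), this is
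Eq.~(\ref{perp}).

For the upper sign, $Y\simeq1/c\kappa^2$. Cancellation of the $1/\kappa$ terms in
Eq.~(\ref{key}) fixes $f_p=\ell/c$. In terms of $U(\kappa)=ce^{-L\kappa/2}Y(\kappa)$,
the equation becomes
\[
c^2G(s)\,\kappa=(1+\tfrac12s_3\kappa^3)U(\kappa)-U(-\kappa)+O(\kappa^2).
\]
The leading term of $U$ is $\kappa^{-2}$, and its coefficient of $\kappa$ is
$L^3/24-c\int\ell f_0\,dz$. Hence $c^2G(s)=s_3/2+L^3/12-2c\int\ell f_0\,dz$, which is
Eq.~(\ref{par}).

\subsection{Diffusive limit}

For Gaussian $p$ the resolvents can be evaluated. We measure $s$ and $G$ in units of
$w$, so that $\Lambda=k^2/2$. Inserting
$\ln\tanh\Lambda=-2\sum_{n\,\rm odd}e^{-nk^2}/n$ into Eq.~(\ref{N}) gives
\be
\label{NG}
\ln N(\kappa)=-\sum_{n=1,3,\ldots}\frac{e^{n\kappa^2}}{n}\,{\rm erfc}(\sqrt n\,\kappa).
\ee
The Mellin transform of this sum, together with
$e^{x^2}{\rm erfc}\,x=\sum_m(-x)^m/\Gamma(1+m/2)$, yields the small-$\kappa$ expansion
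\[
\ln N=\ln\frac{\kappa}{\sqrt2}-\sum_{m\ge1}\frac{(-\kappa)^m}{\Gamma(1+m/2)}
\,(1-2^{m/2-1})\,\zeta(1-m/2).
\]
Comparison with Eq.~(\ref{s0}) gives
\be
s_0=-\frac{4-2\sqrt2}{\sqrt\pi}\,\zeta(\tfrac12)\simeq0.9653,\qquad
s_3=\frac{16(1-\sqrt2)}{3\sqrt\pi}\,\zeta(-\tfrac12)\simeq0.2591 .
\ee

In the right half-plane, $r=N^2/\sinh(\kappa^2/2)$ has simple poles at
$\kappa_j=(2\pi ij)^{1/2}$, $j=\pm1,\pm2,\ldots$. It is uniformly bounded on the arcs
$|\kappa|^2=(2n+1)\pi$ and has Gaussian decay near the imaginary axis. For $u>0$ the
inversion contour can therefore be closed, with the result
\be
\label{F}
F(u)=\sum_j2\kappa_jb_je^{-\kappa_ju},\qquad
b_j=\frac{(-1)^{j+1}N^2(\kappa_j)}{4\pi ij}.
\ee
For each finite set $I$ of nonzero integers, including the empty set, define
\be
\Omega_I=\prod_{j\in I}b_je^{-\kappa_js}
\prod_{\substack{j,k\in I\\ j<k}}
\left(\frac{\kappa_j-\kappa_k}{\kappa_j+\kappa_k}\right)^2,\qquad
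u_I=\sum_{j\in I}\frac1{\kappa_j},\qquad t_I=\sum_{j\in I}\frac1{\kappa_j^3}.
\ee
Then, for every $s>0$,
\begin{align}
\label{sperp}
G(-s)&=\frac{\sum_I\Omega_I}{2\sum_I\Omega_I\,(s+s_0+4u_I)},\\
\label{spar}
G(s)&=\frac{\sum_I(-1)^{|I|}\Omega_I
\left[\frac16(s+s_0+4u_I)^3+s_3-\frac83t_I\right]}{\sum_I(-1)^{|I|}\Omega_I}.
\end{align}
All four sums converge absolutely. Indeed, $\arg\kappa_j=\pm\pi/4$ implies
$|\kappa_j-\kappa_k|\le|\kappa_j+\kappa_k|$, so that
\[
|\Omega_I|\le\prod_{j\in I}\frac{e^{-s\sqrt{\pi|j|}}}{4\pi|j|},
\qquad |u_I|,\,|t_I|\le|I| .
\]

To prove Eqs.~(\ref{sperp}) and (\ref{spar}), note that Eq.~(\ref{F}) writes $H$ as a
sum of rank-one operators, convergent in trace norm. They are built from the functions
$e^{-\kappa_jz}$, whose overlaps form the Cauchy matrix
$C_{jk}=1/(\kappa_j+\kappa_k)$. Let $\mathsf b$ be the diagonal matrix with entries
$2\kappa_jb_je^{-\kappa_js}$. Expansion in principal minors, as in the theory of
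multisoliton solutions \cite{soliton}, gives
\[
\det(1\pm H)=\det(1\pm\mathsf bC)=\sum_I(\pm1)^{|I|}\Omega_I .
\]
These determinants are positive because $\|H\|<1$. For a polynomial $f$, put
$f_j=\int_0^\infty fe^{-\kappa_jz}dz$. Differentiating
$\ln\det[1\pm\mathsf b(C+xff^T)]$ at $x=0$, we find
\be
\label{minor}
\pm\langle f|(1\pm H)^{-1}H|f\rangle
=\frac{\sum_I(\pm1)^{|I|}\Omega_I\,(f,f)_I}{\sum_I(\pm1)^{|I|}\Omega_I},\qquad
(f,\tilde f)_I=\sum_{j,k\in I}f_j(C_I^{-1})_{jk}\tilde f_k ,
\ee
where $C_I$ is the principal submatrix. Cauchy's determinant formula with one extra
row and column gives
\[
(e^{-\mu z},e^{-\mu'z})_I=\frac{1-\Pi(\mu)\Pi(\mu')}{\mu+\mu'},\qquad
\Pi(\mu)=\prod_{j\in I}\frac{\kappa_j-\mu}{\kappa_j+\mu}
=e^{-2u_I\mu-\frac23t_I\mu^3-\ldots}.
\]
Expanding in $\mu$ and $\mu'$, we get $(1,1)_I=2u_I$, $(1,z)_I=2u_I^2$, and
$(z,z)_I=\frac83u_I^3-\frac23t_I$. It follows that
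\[
4(\ell,\ell)_I=\tfrac16\left[(L+4u_I)^3-L^3\right]-\tfrac83t_I .
\]
Substitution of Eq.~(\ref{minor}) into Eqs.~(\ref{perp}) and (\ref{par}) completes the
derivation.

The empty set alone gives $G(-s)\simeq1/2L$ and $G(s)\simeq L^3/6+s_3$. This is the
wide-channel regime, already analyzed in Ref.~\cite{cs}. The remaining terms describe
the coupling between the two banks of a channel, to all orders. The leading ones
oscillate and decay as $e^{-(1\pm i)\sqrt\pi s}$, so they are absent from any
expansion in $1/s$.

\section{Role of the collision statistics: diffusion vs rare jumps}
\label{s5}

At $s=0$ the solution for arbitrary $p$ reduces to a quadrature. Take Eq.~(\ref{WH})
with the upper sign and add $i$ times the same equation at $-\kappa$. This gives
\[
(X+iZ)(\kappa)=-ie^{2i\arctan M(\kappa)}(X-iZ)(-\kappa).
\]
We split $\arctan M=\Theta(\kappa)+\Theta(-\kappa)$, where
\[
\Theta(\kappa)=\frac\kappa\pi\int_0^\infty
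\frac{\arctan e^{-\Lambda(k)}}{k^2+\kappa^2}\,dk,\qquad \Theta(0)=\frac\pi8 .
\]
The function $\kappa(X+iZ)e^{-2i\Theta}$ is then entire and $o(\kappa)$ at infinity, so
it is constant. Thus $X+iZ=(i/\kappa)\exp[2i(\Theta-\pi/8)]$. Its real part for real
$\kappa\to0$ is $G(0)=-2\Theta'(0)$. Since
$\pi/4-\arctan e^{-\Lambda}=\frac12\arctan\sinh\Lambda$, we obtain
\be
\label{G0}
G(0)=\frac1\pi\int_0^\infty\frac{dk}{k^2}\,\arctan\sinh\Lambda(k).
\ee
For the symmetric square lattice, $\rho_{xx}/\rho_0=G(0)/D$ has the following limits.

(A) Frequent collisions, $\lambda\tau_s\ll1$. Here $\Lambda=w^2k^2/2$, and
\[
G(0)=\nu w,\qquad
\nu=\sqrt{\frac2\pi}\,\sum_{n\ge0}\frac{(-1)^n}{\sqrt{2n+1}}\simeq0.5327 .
\]
This is Soward's constant \cite{soward,hv}. We recover the $B^{3/4}$ law, Eq.~(17) of
Ref.~\cite{mtw}. The coefficient quoted there as $0.62$ takes the value
$2\nu/\sqrt\pi\simeq0.601$.

(B) Rare collisions, $\lambda\tau_s\gg1$. Now $\arctan\sinh\Lambda$ can be replaced by
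$\Lambda$. Using $\int_0^\infty[1-J_0(bk)]k^{-2}dk=b$, we find
\be
\label{rare}
\frac{\rho_{xx}}{\rho_0}=\frac{4\sqrt2\,\tau}{qR_c}\int d\phi\,W(\phi)\,|\sin(\phi/2)| .
\ee
This fixes the coefficient in the estimate (29) of Ref.~\cite{mtw}. Because
$\arctan\sinh\Lambda\le\Lambda$, the non-oscillating value (\ref{rare}) is an upper
bound for the web resistivity at every $\lambda\tau_s$.

Equation~(\ref{G0}) also provides a check of Sec.~\ref{s4}. Take
$p=\frac12e^{-|\xi|}$, for which $w^2=2$ and
\[
N=\frac{\kappa(\kappa+\sqrt2)}{\kappa^2+\beta_0\kappa+\sqrt2},\qquad
\beta_0=(2+2\sqrt2)^{1/2}.
\]
Here $s_0\simeq1.69333$ and $s_3\simeq-0.13538$. There is a single pole
$\kappa_1=\sqrt2$, with $b_1=-N^2(\sqrt2)/8\simeq-0.04702$, so each sum in
Eq.~(\ref{minor}) has two terms. At $s=0$, Eqs.~(\ref{perp}) and (\ref{par}) both give
$0.6436$. Equation~(\ref{G0}) gives $\sqrt2/\beta_0\simeq0.6436$.

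\section{Role of the lattice geometry}
\label{s6}

The relation (\ref{dual}) is not tied to rectangular symmetry. Consider any periodic
modulation with nondegenerate saddles whose levels $\Psi_i$ lie within the boundary
layer. Assume that, when the levels coincide, the separatrices form a connected network
that divides the plane into bounded hills and valleys. Each edge $e$ now has its own
density $p_e$. At saddle $i$ a particle follows the adjacent hill if $\Psi>\Psi_i$, and
the adjacent valley otherwise.

Impose a mean density gradient $-{\bf E}$, and let $n_e(\Psi)$ be the stationary density
at the end of edge $e$. For $\Psi\to\pm\infty$ it tends to the constant densities of the
two adjacent cells. After subtraction of the currents circulating around the cells, the
edge carries the current
\be
\label{Ie}
J_e=\lim_{u\to\infty}\left\{\int_{-u}^un_e\,d\Psi
-u\,[n_e(\infty)+n_e(-\infty)]\right\}.
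\ee
This current is conserved along edges, since $p_e$ is even, and at saddles. Its spatial
average is $\hat\Sigma{\bf E}$, and the symmetric part of $\hat\Sigma$ is the diffusion
tensor $\hat D$.

The stationary problem is again well posed. Up to a compact operator, it separates into
one Wiener--Hopf system for each cell, with symbol determinant $1-\prod_eM_e(\kappa)$.
This determinant is positive on the imaginary axis apart from a double zero at the
origin. On exponentially decaying functions each system therefore has index $-1$
\cite{gk}. The unknown density of each cell restores index zero. To find the periodic
homogeneous solutions, replace $n$ by $(1+n^2)^{1/2}$ in Eq.~(\ref{Ie}). The resulting
current is conserved at saddles. By Jensen's inequality it decreases along an edge unless
$n_e$ is constant. Summation over a period leaves only a global constant. Consequently the
problem is solvable, uniquely up to this constant, whenever the total source per period
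vanishes.

The matrices $\hat\Gamma_i=\partial\hat\Sigma/\partial\Psi_i$ satisfy
\be
\label{rank}
\det\hat\Gamma_i=0,\qquad \sum_i\hat\Gamma_i=\hat\varepsilon ,
\ee
where $\hat\varepsilon$ is a rotation by $90^\circ$ whose sense is set by the magnetic
field.

To prove the first identity, raise $\Psi_i$ by $d\Psi$. This interchanges the outgoing
edges in an interval of width $d\Psi$. To first order, it creates two opposite sources of
strength $[n_e(\Psi_i)-n_{e'}(\Psi_i)]\,d\Psi$, where $e$ and $e'$ are the incoming edges.
This strength is a linear function of ${\bf E}$, so it vanishes for some ${\bf E}\ne0$.
For that direction $\hat\Gamma_i{\bf E}=0$.

To prove the second, raise all levels by $d\Psi$. The solution is simply translated, and
$J_e$ changes by $-[n_e(\infty)-n_e(-\infty)]\,d\Psi$. Hills always lie on the same side of
a directed edge. The added current thus has a stream function equal, up to an overall
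sign, to $d\Psi$ times the cell density. Its average is $\hat\varepsilon{\bf E}\,d\Psi$.

For two saddles per period, put $\Psi_{1,2}=\pm s/2$ and
$\partial_s\hat\Sigma=\partial_s\hat D+x\hat\varepsilon$. Then
$\hat\Gamma_{1,2}=\hat\varepsilon/2\pm\partial_s\hat\Sigma$, and Eq.~(\ref{rank}) gives
$\det\partial_s\hat D+(x\pm1/2)^2=0$ for both signs. Hence $x=0$ and
\be
\label{det}
\det\,(\partial\hat D/\partial s)=-\tfrac14 .
\ee
This is an independent derivation of Eq.~(\ref{dual}). It also covers oblique and
anharmonic lattices.

A symmetric hexagonal lattice has three saddles related by rotations. By
Eq.~(\ref{rank}), each $\hat\Gamma_i$ is then traceless and singular, with antisymmetric
part $\hat\varepsilon/3$. The principal values of $\partial\hat D/\partial\Psi_i$ are
therefore $\pm1/3$, for any scattering law.

\section{Summary and discussion}
\label{s7}

We have found both resistivities of a nearly symmetric rectangular superlattice in the
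boundary-layer regime. They are given by Eqs.~(\ref{rho}), (\ref{perp}), and (\ref{par})
for any small-angle scattering law, and by the series (\ref{sperp}), (\ref{spar}) for
frequent collisions. The web formula and the rare-collision estimate of Ref.~\cite{mtw}
are two limits of the single value $G(0)$.

Consider a square lattice with frequent collisions and relative asymmetry
$\alpha=2(\eta_x-\eta_y)/(\eta_x+\eta_y)$, $0<\alpha\ll1$. The crossover parameter is
$s/w=\alpha(P/4\pi)^{1/2}$, where $P=2\pi A/D$. The envelope of $P$ grows as $B^{3/2}$, so
a given asymmetry matters more as the field increases. The two resistivities first split
according to Eq.~(\ref{bound}), taken as an equality. This splitting measures
$\eta_x-\eta_y$ without knowledge of $\tau$ or $\tau_s$. For $s\gg w$ they approach
\[
\rho_{xx}/\rho_0=\alpha^3P^2/24\pi^2,\qquad \rho_{yy}/\rho_0=2/\alpha .
\]
The $B^{3/4}$ law is then replaced by a $B^3$ growth in one direction and a plateau in the
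other. If $a_x\ne a_y$, the sign of $s$ changes with the field and the axes of high and low
resistance are interchanged \cite{gz}. The function $G$ gives the line shape of this
switching for smooth disorder.

The identities (\ref{dualrho}) and (\ref{det}) differ from the Keller--Dykhne duality and
the related determinant identities (see Ref.~\cite{zhang} for a recent use). Those
constrain the conductivity tensor itself. The present ones constrain its derivatives with
respect to the saddle levels, and they rely on the boundary-layer limit.

All results hold to leading order in the ratio of the layer width to the period. We have not
bounded the corrections to this limit. They will matter at moderate $P$, and in particular
near the zeros of $J_0(q_iR_c)$, where the web is not formed. The chaotic regime of
Ref.~\cite{mtw} is also outside the present treatment.

\end{document}
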